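\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P^{2}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\SW}{\operatorname{SW}}

\begin{document}
\title{Multiple plumbings of disk bundles over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pairs of classes spanning a definite plane in $H_2(S^2\times S^2\#S^2\times S^2)$ are represented by smoothly embedded spheres whose geometric and algebraic intersection numbers agree. This happens exactly when one of two binary quadratic forms attached to the pair represents $\pm1$. For every other such pair, the number of excess intersections is at least linear in the minimum of the lattice it spans. The underlying obstruction holds in all 4--manifolds with $H_1=0$ and $b_2^+=2$. We prove a similar dichotomy for $r$ spheres in the connected sum of $r$ copies of $S^2\times S^2$.
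\end{abstract}
\maketitle

\section{Introduction}

Two transverse spheres representing classes $\alpha$ and $\beta$ in a smooth 4--manifold meet in at least $|\alpha\cdot\beta|$ points. Since the Whitney trick fails in dimension four, this number need not be attained. We call a configuration of embedded spheres \emph{minimal} if it is attained for every two of them. A regular neighborhood of such a configuration is a multiple plumbing of disk bundles. We ask which homology classes are represented by minimal configurations.

The first general obstructions are the signature bounds of Gilmer \cite{Gi}. They come from branched covers, and so require the classes to be linearly dependent modulo some prime. Strle \cite{St} used the Seiberg--Witten equations to bound the genera and intersection numbers of $b_2^+$ algebraically disjoint surfaces of positive square. Konno \cite{Ko} obtained adjunction inequalities for configurations of surfaces of square zero. Closest to this paper is the work of Horvat \cite{Ho}. She computed the Heegaard Floer homology of the boundary of a double plumbing. Using correction terms, she then excluded one family of double plumbings and one family of single plumbings from $S^2\times S^2\#S^2\times S^2$. We solve the problem in this manifold for all pairs of classes spanning a definite plane, with no restriction on the intersection number.

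Denote by $X_r$ the connected sum of $r$ copies of $S^2\times S^2$. We call classes $\alpha_1,\dots,\alpha_r\in H_2(X_r)$ \emph{standard} if there are classes $f_1,\dots,f_r$ with
\[
\alpha_i\cdot f_j=\delta_{ij},\qquad f_i\cdot f_j=0\qquad\text{for all }i,j.
\]
The \emph{minimum} of a definite lattice is the least value of $|\lambda^2|$ on its nonzero vectors. In the usual basis of $H_2(X_2)$, the class $(x_1,x_2,x_3,x_4)$ has square $2(x_1x_2+x_3x_4)$. We identify this class with the matrix
\[
\begin{pmatrix}x_1&-x_3\\ x_4&x_2\end{pmatrix},
\]
so that its square is twice its determinant. Our main theorem is as follows.

\begin{theorem}\label{main}
Let $\alpha,\beta\in H_2(X_2)$ span a definite lattice $\Lambda$ of rank two with minimum $\mu$, and let $A$ and $B$ be the corresponding matrices. The following are equivalent.
\begin{enumerate}
\item[a)] The classes $\alpha,\beta$ are represented by smoothly embedded spheres meeting transversally in exactly $|\alpha\cdot\beta|$ points.
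\item[b)] The classes $\alpha,\beta$ are standard.
\item[c)] One of the two definite binary quadratic forms
\[
q_1(w)=\det(Aw\,|\,Bw),\qquad q_2(w)=\det(A^{T}w\,|\,B^{T}w)
\]
takes the value $\pm1$ at some $w\in\ZZ^2$.
\end{enumerate}
If these conditions fail, then any two transverse embedded spheres representing $\alpha$ and $\beta$ meet in at least $|\alpha\cdot\beta|+\max(2,\mu/22)$ points.
\end{theorem}

Condition c) is decided by Gauss reduction. Condition b) shows that the answer depends only on $\Lambda$ and not on its basis. It also shows that, for a given intersection matrix, exactly one orbit of pairs under the isometries of $H_2(X_2)$ is represented by a minimal configuration.

Standard classes satisfy $\Lambda^\perp\cong-\Lambda$, whereas every lattice in the genus of $-\Lambda$ is the complement of some primitive copy of $\Lambda$ \cite{Ni}. So whenever this genus contains more than one class, there are primitive pairs for which the Whitney trick fails.

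For the two families in \cite{Ho} we obtain the following.

\begin{corollary}\label{examples}
\quad\\
a) Let $a,t\geq1$ with $a$ odd. Two transverse spheres representing $(a,2,0,0)$ and $(1,0,t,1)$ in $X_2$ meet in at least $a+1$ points. These classes are represented by a double plumbing if and only if $a=1$.\\
b) Let $\ell\geq1$. Two transverse spheres representing $(2\ell+1,2,0,0)$ and $(-\ell,1,2\ell,1)$ in $X_2$ meet in at least $1+\max(2,\ell/11)$ points.
\end{corollary}

The bounds in \cite{Ho} are $4$ in case a), for $a\geq5$ and $t\geq2$, and $3$ in case b), for $\ell\geq2$.

Theorem \ref{main} rests on an obstruction which applies to other 4--manifolds as well. For a characteristic vector $c\in H_2(X)$ and a positive definite sublattice $\Lambda\subset H_2(X)$, put
\[
\ind(c)=\frac{c^2-\sigma(X)}{8}\in\ZZ,\qquad
\delta(\Lambda)=\sup_{c}\ \min_{\lambda\in\Lambda}\ \ind(c+2\lambda).
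\]

\begin{theorem}\label{obstruction}
Let $X$ be a closed smooth 4--manifold with $H_1(X)=0$ and $b_2^+(X)=2$. Let $\Sigma_1,\Sigma_2\subset X$ be transverse embedded spheres whose classes $\alpha,\beta$ span a positive definite lattice $\Lambda$ of rank two. Suppose that they meet in $|\alpha\cdot\beta|+2N$ points, and that this number is at most $\max(\alpha^2,\beta^2)$. Then $\delta(\Lambda)\leq N$. In particular, $\delta(\Lambda)\leq0$ for every minimal pair.
\end{theorem}

The last assertion is an analogue, for a graph with multiple edges, of the formula of Ozsv\'ath--Szab\'o \cite{OS2} for the correction terms of plumbing trees. Our proof uses no Floer homology. We surger one sphere to obtain a manifold with $b_2^+=1$. We then use a relation of Fintushel--Stern \cite{FS} to carry a Seiberg--Witten invariant along a sequence of characteristic vectors, until it contradicts the wall-crossing formula. The sequence is modelled on the computation sequences of \cite{OS2,Ne}. The idea that minimal characteristic vectors may determine a lattice appears in the work of Greene \cite{Gr}.

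For more than two spheres we prove the following.

\begin{theorem}\label{higher}
For each $r\geq2$ there is a constant $\mu_r$ with the following property. Let $\alpha_1,\dots,\alpha_r\in H_2(X_r)$ span a definite lattice of rank $r$ with minimum $\mu\geq\mu_r$. If the classes are standard, they are represented by a minimal configuration of spheres. If not, every configuration of spheres representing them has more than $\mu/100$ intersection points in total.
\end{theorem}

Thus a plumbing of $r$ spheres along any fixed graph, with sufficiently large Euler numbers, embeds in $X_r$ in precisely the standard homology classes. It matters that there are $r$ classes: fewer than $r$ classes forming a basis of a primitive sublattice can be completed to a standard collection, by \cite[Theorem I.2.9]{BHPV}.

We do not determine the exact minimal number of intersections for classes which are not standard. We also do not treat pairs whose span is indefinite or degenerate.

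The paper is arranged as follows. Section \ref{SecObs} contains the gauge theory and the proof of Theorem \ref{obstruction}. In Section \ref{SecApp} we apply it to $\CP\#\CP$ and to $X_2$, proving Theorem \ref{main} and Corollary \ref{examples}. Theorem \ref{higher} is proved in Section \ref{SecMany}.

All manifolds are smooth, connected and oriented. Spheres are smoothly embedded, oriented and in general position. When $H_1(X)=0$, we identify $\operatorname{Spin}^c$ structures with characteristic vectors in $H_2(X)$.

\section{An obstruction to multiple plumbings of two disk bundles}\label{SecObs}

\subsection{Seiberg--Witten invariants when $b_2^+=1$}
Let $Z$ be a closed 4--manifold with $H_1(Z)=0$ and $b_2^+(Z)=1$. Choose a component of the cone of classes of positive square. For a metric $g$, let $\omega_g$ be the class in this component of the self-dual harmonic form of norm one.

The moduli space associated with a characteristic vector $c$ has dimension $2\ind(c)-2$. If $\ind(c)\geq1$, there are two invariants $\SW^\pm(c)\in\ZZ_2$, one for each chamber. They are obtained by evaluating the top power of the point class $U$. We label them so that the unperturbed equations lie in the chamber given by the sign of $c\cdot\omega_g$.

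The wall-crossing formula \cite{KM,LL} states that
\begin{equation}\label{wall}
\SW^+(c)+\SW^-(c)=1\qquad\text{whenever }\ind(c)\geq1.
\end{equation}
For a fixed metric, the a priori bound on the self-dual curvature \cite{KM} gives a constant $C$ such that the unperturbed equations have no solutions when $|c\cdot\omega_g|>C$. Together with \eqref{wall}, this shows that if $\ind(c)\geq1$, then
\begin{equation}\label{ends}
\SW^+(c)=\begin{cases}0&\text{if }c\cdot\omega_g>C,\\ 1&\text{if }c\cdot\omega_g<-C.\end{cases}
\end{equation}

\begin{lemma}\label{sphere}
Let $T\in H_2(Z)$ be the class of an embedded sphere. If $\ind(c)\geq1$ and $\ind(c+2T)\geq1$, then $\SW^+(c)=\SW^+(c+2T)$.
\end{lemma}

\begin{proof}
For $T^2<0$ this is the relation of Fintushel--Stern \cite{FS}; see \cite{OS1} for its extension to surfaces of positive genus, including the case $b_2^+=1$. Since the relation for spheres is usually stated for $b_2^+>1$, we recall why the argument applies in our chamber.

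Write $Z=Z^\circ\cup D$, where $D$ is a tubular neighborhood of the sphere. The two $\operatorname{Spin}^c$ structures agree on $Z^\circ$. As $T^2<0$, there is a closed 2--form supported in the interior of $Z^\circ$ whose class lies in the chosen component of the positive cone. Perturb the equations by a large multiple of its self-dual part and by a small generic form supported in $Z^\circ$. Then stretch the neck along the lens space $\partial D$.

With the appropriate sign, the perturbation lies in the positive chamber for both $\operatorname{Spin}^c$ structures and for all long necks. The moduli space $M^\circ$ of $Z^\circ$ with a cylindrical end then contains no reducibles. This is the only point at which one would otherwise use $b_2^+>1$. The space $M^\circ$ is compact because $\partial D$ has positive scalar curvature.

The piece $D$ also has positive scalar curvature, and $b_1(D)=b_2^+(D)=0$. So it carries a single solution, which is reducible and has no harmonic positive spinors. The gluing theorem identifies either moduli space of $Z$ with the zero set of a section of a sum of copies of the base point line bundle over $M^\circ$. Both invariants therefore equal the evaluation of the top power of $U$ on $M^\circ$.

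The same gluing along $S^3$ gives the blow-up formula: $\SW^+(c\pm e)$ on $Z\#\overline{\CP}$ equals $\SW^+(c)$ on $Z$, where $e$ is the exceptional class.

If $T^2\geq0$, blow up $T^2+1$ points of the sphere, and let $E$ be the sum of the exceptional classes. The proper transform $T-E$ has square $-1$, and
\[
(c+E)+2(T-E)=(c+2T)-E.
\]
The vectors $c+E$ and $c+2T-E$ have the same indices as $c$ and $c+2T$ respectively. The claim now follows from the negative case and the blow-up formula.
\end{proof}

\subsection{Blowing up and surgery}\label{surgery}
We recall two constructions. Let two spheres in the classes $\alpha$ and $\beta$ meet at a point with sign $\epsilon$. Near this point they are a pair of complex lines, one of which may carry the opposite orientation. Blowing up removes the intersection and gives spheres in the classes $\alpha-\epsilon e$ and $\beta-e$. If $e_1,e_2,\dots$ are exceptional classes and the $u_i$ are odd integers, then
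\begin{equation}\label{loss}
\ind\Big(c-\sum u_ie_i\Big)=\ind(c)-\sum\frac{u_i^2-1}{8}.
\end{equation}

Next, let $F_1,\dots,F_s$ be disjoint spheres of square zero in a closed 4--manifold with $H_1=0$. Suppose that for each $i$ some sphere meets $F_i$ once and misses the other $F_j$. Replacing the neighborhoods $S^2\times D^2$ of the $F_i$ by copies of $D^3\times S^1$ gives a closed manifold $Z$ with
\[
H_1(Z)=0,\qquad H_2(Z)=\langle F_1,\dots,F_s\rangle^\perp/\langle F_1,\dots,F_s\rangle .
\]
The signature is unchanged and $b_2^+$ drops by $s$. Spheres disjoint from the $F_i$ survive in $Z$. A characteristic vector orthogonal to the $F_i$ descends to a characteristic vector of $Z$ of the same index. We use the same symbol for a class and its image in $H_2(Z)$.

\subsection{Proof of the obstruction}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Put $m=\alpha^2$, $n=\beta^2$ and $k=\alpha\cdot\beta$. After relabelling and reorienting the spheres, we may assume that $m\leq n$ and $k\geq0$. There are $k+N$ positive and $N$ negative intersection points, and $k+2N\leq n$. When $N=0$ this inequality is automatic, because $k^2<mn\leq n^2$.

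Suppose that the conclusion fails. Then there is a characteristic vector $c$ with
\begin{equation}\label{hyp}
\ind(c+2\lambda)\geq N+1\qquad\text{for all }\lambda\in\Lambda.
\end{equation}

\emph{Step 1: a manifold with $b_2^+=1$.}
Blow up $n$ points of $\Sigma_2$, including all its intersections with $\Sigma_1$. The proper transform of $\Sigma_2$ has class $F=\beta-\sum_{i=1}^ne_i$ and square zero, and each exceptional sphere meets it once. Let $Z$ be the result of surgery on it. Then $H_1(Z)=0$ and $b_2^+(Z)=1$.

For $i\neq l$, tube the $i$-th exceptional sphere to the reversed $l$-th one along an arc in $F$. The result misses $F$, so $e_i-e_l$ is represented by a sphere of square $-2$ in $Z$. The reflection in such a sphere is induced by a diffeomorphism of $Z$, and it interchanges the coefficients of $e_i$ and $e_l$.

The proper transform of $\Sigma_1$ also misses $F$. Applying these diffeomorphisms to it, we see that
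\[
T_{P,Q}=\alpha-\sum_{i\in P}e_i+\sum_{i\in Q}e_i
\]
is represented by a sphere in $Z$ for all disjoint $P,Q\subset\{1,\dots,n\}$ with $|P|=k+N$ and $|Q|=N$.

Call two characteristic vectors of $Z$ \emph{linked} if they are the ends of a finite sequence of characteristic vectors of index at least $1$, in which consecutive terms differ by twice the class of a sphere. By Lemma \ref{sphere}, linked vectors have the same invariant $\SW^+$.

\emph{Step 2: balanced vectors.}
For $j\in\ZZ$ and an $n$-tuple $u$ of odd integers with $\sum u_i=(c+2j\alpha)\cdot\beta$, put
\[
c(j,u)=c+2j\alpha-\sum u_ie_i .
\]
This vector is characteristic and orthogonal to $F$, so it descends to $Z$.

Call $u$ \emph{balanced} if its entries differ by at most $2$. Since $c\cdot\beta\equiv n\pmod2$, there is a balanced $u$ for each $j$, and it is unique up to permutation. Its entries are $t\pm1$ for some even $t$. Now
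\[
c(j,u)-tF=(c+2j\alpha-t\beta)-\sum(u_i-t)e_i ,
\]
so \eqref{loss} and \eqref{hyp} give
\begin{equation}\label{balanced}
\ind c(j,u)\geq N+1\qquad\text{for balanced }u.
\end{equation}
Interchanging two unequal entries of a balanced $u$ changes $c(j,u)$ by $\pm2(e_i-e_l)$. Hence, for fixed $j$, all the vectors $c(j,u)$ with $u$ balanced are linked. Let $c_j$ be the one with $u_1\leq\dots\leq u_n$.

\emph{Step 3: $c_j$ is linked to $c_{j+1}$.}
Write $c_j=c(j,u)$, and obtain $u'$ from $u$ by adding $2$ to its first $k$ entries. These are its smallest entries, so $u'$ is balanced. Its sum has increased by $2k$, so $c'=c(j+1,u')$ is defined. By Step 2, $c'$ is linked to $c_{j+1}$.

For $1\leq s\leq N$, let
\[
p_s=k+2s-1,\qquad q_s=k+2s,\qquad R_s=e_{p_s}-e_{q_s}.
\]
These indices are at most $n$. Take $P=\{1,\dots,k,p_1,\dots,p_N\}$ and $Q=\{q_1,\dots,q_N\}$. Then
\[
c_j+2T_{P,Q}=c'-2(R_1+\dots+R_N).
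\]
The classes $R_s$ are mutually orthogonal of square $-2$, and $c'\cdot R_s=u_{p_s}-u_{q_s}\leq0$. So for $0\leq h\leq N$, the inequality \eqref{balanced} gives
\[
\ind\big(c'-2(R_1+\dots+R_h)\big)=\ind(c')-h-\frac12\sum_{s\leq h}c'\cdot R_s\ \geq\ N+1-h\ \geq\ 1 .
\]
We may therefore add $2T_{P,Q}$ to $c_j$, and then add $2R_N,\dots,2R_1$ in turn, without the index falling below $1$. This links $c_j$ to $c'$, and hence to $c_{j+1}$.

\emph{Step 4: the contradiction.}
By Step 3, the invariant $\SW^+(c_j)$ does not depend on $j\in\ZZ$. Consider
\[
\theta=\alpha-\frac kn\sum e_i\in H_2(Z;\RR).
\]
The entries of a balanced tuple lie within $2$ of their mean, which is $(c\cdot\beta+2jk)/n$. So $c_j-2j\theta$ is bounded independently of $j$.

Since $\Lambda$ is positive definite, $\theta^2=m-k^2/n>0$. As $b_2^+(Z)=1$, it follows that $\theta\cdot\omega_g\neq0$. Thus $c_j\cdot\omega_g$ is unbounded both above and below. By \eqref{ends}, $\SW^+(c_j)$ takes both values $0$ and $1$, which is a contradiction.
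\end{proof}

\section{Applications}\label{SecApp}

\subsection{Multiple plumbings inside $\CP\#\CP$}
Here the obstruction takes a particularly simple form.

\begin{corollary}
Two linearly independent classes in $H_2(\CP\#\CP)$ which are represented by a minimal pair of spheres span a subgroup of index at most $4$.
\end{corollary}

\begin{proof}
The characteristic vectors form $[\ZZ^2:\Lambda]$ cosets of $2\Lambda$. By Theorem \ref{obstruction}, each coset contains a vector $c$ with $\ind(c)\leq0$. The only such vectors are $(\pm1,\pm1)$.
\end{proof}

The classes $(2,2)$ and $(2,-1)$ span a subgroup of index $6$. This recovers the lower bound in \cite[Theorem 1.2 a)]{Ho}.

\subsection{Multiple plumbings inside $S^2\times S^2\#S^2\times S^2$}
We begin with the construction, which works in every rank.

\begin{lemma}\label{realize}
For $r\geq2$, standard classes $\alpha_1,\dots,\alpha_r\in H_2(X_r)$ are represented by a minimal configuration of spheres.
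\end{lemma}

\begin{proof}
Let $a_i,b_i$ be the classes of the two factors in the $i$-th summand, and put $k_{ij}=\alpha_i\cdot\alpha_j$. The numbers $k_{ii}$ are even. The class $a_i+\frac12k_{ii}b_i$ is represented by a section of the $i$-th sphere bundle, which meets each fibre $b_i$ once.

For every $j>i$, tube this section to $|k_{ij}|$ suitably oriented fibres of the $j$-th summand. Choose all the fibres distinct, and choose the tubes along arcs which otherwise miss the sections and fibres. We obtain spheres in the classes
\[
\alpha_i'=a_i+\tfrac12k_{ii}b_i+\sum_{j>i}k_{ij}b_j ,
\]
of which the $i$-th and $j$-th meet in exactly $|k_{ij}|$ points.

The collections $(\alpha_i',b_i)$ and $(\alpha_i,f_i)$ have the same unimodular intersection matrix. So they are bases related by an isometry of $H_2(X_r)$. By Wall's theorem \cite{Wa}, every isometry of $H_2(X_r)$ is induced by a diffeomorphism.
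\end{proof}

For the converse, let $H$ be an even unimodular lattice of signature $(r,r)$. Let $\Lambda\subset H$ be positive definite of rank $r$, with minimum $\mu$. Write
\[
H\otimes\RR=V_+\oplus V_-,
\]
where $V_+$ is spanned by $\Lambda$ and $V_-$ is its orthogonal complement. We give both summands their Euclidean inner products, so that
\[
v\cdot w=\langle v_+,w_+\rangle-\langle v_-,w_-\rangle .
\]

Call $v\in H$ \emph{reduced} if $|v_+|\leq|v_++\lambda|$ for all $\lambda\in\Lambda$. Each coset of $\Lambda$ contains a reduced vector. Any $v$ with $|v_+|^2\leq\mu/4$ is reduced. The characteristic vectors of $H$ are the vectors $2v$, and therefore
\begin{equation}\label{delta}
2\delta(\Lambda)=\sup\{v^2: v\in H\text{ is reduced}\}.
\end{equation}

\begin{lemma}\label{scale}
Suppose that some reduced vector $v$ satisfies $v_+\neq0$ and $|v_-|\leq|v_+|/2$. Then $2\delta(\Lambda)\geq\max(2,3\mu/64)$. In particular, this inequality holds if $\Lambda$ is not primitive.
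\end{lemma}

\begin{proof}
We have $v^2\geq\frac34|v_+|^2>0$, and $v^2$ is even. So $2\delta(\Lambda)\geq2$.

If $|v_+|^2\geq\mu/16$, then $v^2\geq3\mu/64$. Otherwise there is an integer $j$ with $\mu/16\leq|jv_+|^2\leq\mu/4$. The vector $jv$ is then reduced and has square at least $3\mu/64$.

If $\Lambda$ is not primitive, apply this to a reduced vector of $(H\cap V_+)\setminus\Lambda$.
\end{proof}

When $\Lambda$ is primitive, unimodularity of $H$ shows that the projection of $H$ to $V_-$ has kernel $\Lambda$ and image the dual lattice $M$ of $\Lambda^\perp$. It also gives $|\det\Lambda^\perp|=\det\Lambda$.

\begin{proposition}\label{ranktwo}
Let $r=2$. If $2\delta(\Lambda)<\max(2,3\mu/64)$, then every basis of $\Lambda$ is standard.
\end{proposition}

\begin{proof}
By Lemma \ref{scale}, $\Lambda$ is primitive. Choose a basis of $\Lambda^\perp$ whose Euclidean Gram matrix is
\[
\begin{pmatrix}a&b\\ b&d\end{pmatrix},\qquad 0\leq2b\leq a\leq d .
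\]
Since $H$ is even, $a\geq2$. Put $\Delta=ad-b^2\geq\frac34ad$. The dual basis $y_1,y_2$ of $M$ satisfies
\[
|y_1|^2=\frac d\Delta\leq\frac23,\qquad |y_2|^2=\frac a\Delta\leq\frac23,\qquad \langle y_1,y_2\rangle=-\frac b\Delta .
\]

Let $v_i=x_i+y_i\in H$, with $x_i\in V_+$, be a reduced vector projecting to $y_i$. Then $v_i^2$ is an even integer which is at least $-2/3$. If $v_i^2\geq2$, then $|x_i|^2\geq|y_i|^2+2\geq4|y_i|^2$, and Lemma \ref{scale} contradicts our assumption. Hence $v_i^2=0$, that is, $|x_i|=|y_i|$.

It follows that
\begin{equation}\label{CS}
|v_1\cdot v_2|\leq|x_1||x_2|+\frac b\Delta=\frac{\sqrt{ad}+b}{\Delta}=\frac1{\sqrt{ad}-b}\leq1 .
\end{equation}
The last inequality is strict unless $a=d=2$ and $b=1$.

In this exceptional case, $\Lambda$ is an even lattice of determinant $3$, so it is the root lattice $A_2$. Each nontrivial coset of $A_2$ in its dual contains three shortest vectors, no two of them parallel. We may then choose $v_2$ so that $x_2$ is not parallel to $x_1$, which makes the first inequality in \eqref{CS} strict. In all cases, the integer $v_1\cdot v_2$ is zero.

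Thus $\Pi=\ZZ v_1+\ZZ v_2$ is isotropic. It projects isomorphically onto $M$, so $H=\Lambda\oplus\Pi$ as a group. Since $\Pi$ is isotropic, the determinant of $H$ is the square of the determinant of the pairing between $\Lambda$ and $\Pi$. This pairing is therefore unimodular, and $\Pi$ contains a dual basis $f_1,f_2$ to any basis of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication b) $\Rightarrow$ a) is Lemma \ref{realize}.

Suppose that $\alpha,\beta$ are not standard, and that they are represented by spheres meeting in $|\alpha\cdot\beta|+2N$ points. Reversing the orientation of $X_2$ if necessary, we may assume that $\Lambda$ is positive definite. Define $m\leq n$ and $k\geq0$ as in Section \ref{SecObs}.

If $k+2N\leq n$, then Theorem \ref{obstruction} and Proposition \ref{ranktwo} give
\[
2N\geq2\delta(\Lambda)\geq\max(2,3\mu/64).
\]
If $k+2N>n$, then
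\[
2N>n-k\geq\tfrac12(m+n-2k)=\tfrac12(\alpha-\beta)^2\geq\tfrac12\mu\geq1 .
\]
In both cases $2N\geq\max(2,\mu/22)$. This proves the last assertion of the theorem, and also a) $\Rightarrow$ b).

It remains to compare b) and c). The classes are standard exactly when $H_2(X_2)=\Lambda\oplus\Pi$ for some isotropic sublattice $\Pi$ of rank two. A two-dimensional space of singular $2\times2$ matrices has a common kernel or a common image. So the primitive isotropic sublattices of rank two are
\[
\Pi_w=\{C:Cw=0\},\qquad w\in\ZZ^2\text{ primitive},
\]
together with their transposes.

The map $C\mapsto Cw$ identifies $H_2(X_2)/\Pi_w$ with $\ZZ^2$. Hence $\Pi_w$ is a complement of $\Lambda$ exactly when $q_1(w)=\pm1$. Likewise, its transpose is a complement exactly when $q_2(w)=\pm1$. Either equation forces $w$ to be primitive, so b) and c) are equivalent.

Finally, if $q_1$ or $q_2$ vanished at a nonzero real vector, some nontrivial real combination of $A$ and $B$ would be singular. This is impossible because $\Lambda$ is definite, so both forms are definite.
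\end{proof}

Up to sign, the forms $q_1$, $q_2$ and $\det(xA+yB)$ are the three forms of the Bhargava cube \cite{Bh} with opposite faces $A$ and $B$.

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{examples}]
a) Here $\alpha^2=4a$, $\beta^2=2t$ and $\alpha\cdot\beta=2$, so $\Lambda$ is positive definite. Consider $v=(\frac{a-1}2,1,0,0)$. It satisfies $v^2=a-1$, $v\cdot\alpha=2a-1$ and $v\cdot\beta=1$. For all integers $x$ and $y$,
\begin{align*}
\tfrac12\big((v+x\alpha+y\beta)^2-v^2\big)={}&(2a-2)(x^2+x)+x^2\\
&+\big((x+y)^2+(x+y)\big)+(t-1)y^2\ \geq\ 0 .
\end{align*}
So $v$ is reduced, and $2\delta(\Lambda)\geq a-1$ by \eqref{delta}.

By Theorem \ref{obstruction}, the number of intersection points either exceeds $4a$ or is at least $2+(a-1)$. This gives the lower bound, which excludes a double plumbing when $a\geq3$. For $a=1$, the form $q_1=ax^2-2xy+2ty^2$ represents $1$, so a double plumbing exists by Theorem \ref{main}.

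b) Here $\alpha^2=8\ell+4$, $\beta^2=2\ell$ and $\alpha\cdot\beta=1$, so $\mu=2\ell$. We compute
\begin{align*}
q_1&=(2\ell+1)x^2+(4\ell+1)xy+4\ell y^2,\\
-q_2&=2\ell(2\ell+1)x^2-(4\ell+1)xy+2y^2 .
\end{align*}
Substitute $x\mapsto x-y$ in the first form and $y\mapsto y+\ell x$ in the second. They become
\[
(2\ell+1)x^2-xy+2\ell y^2\qquad\text{and}\qquad(2\ell^2+\ell)x^2-xy+2y^2 .
\]
The least nonzero values of these forms are $2\ell$ and $2$. Neither represents $\pm1$, and the bound follows from Theorem \ref{main}.
\end{proof}

\section{Geometric intersections of more than two spheres}\label{SecMany}

When the total number of intersections is small compared with the Euler numbers, we can surger all the spheres at once. Donaldson's theorem then takes the place of Lemma \ref{sphere}.

\begin{proposition}\label{many}
Let $X$ be a closed 4--manifold with $H_1(X)=0$ and $b_2^+(X)=r$. Let $\Sigma_1,\dots,\Sigma_r\subset X$ be spheres whose classes $\alpha_i$ span a positive definite lattice $\Lambda$ of rank $r$. Suppose that they have $I$ intersection points in total, and that $\alpha_i^2\geq2I$ for all $i$. Then $\delta(\Lambda)\leq2I$.
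\end{proposition}

\begin{proof}
Put $m_i=\alpha_i^2$, and let $I_i$ be the number of intersection points on $\Sigma_i$. Then $\sum I_i=2I$ and $m_i-I_i\geq\max(I_i,1)$.

Let $c$ have the least index in its coset modulo $2\Lambda$. We must show that $\ind(c)\leq2I$. Comparing $c$ with $c\pm2\alpha_i$ gives $|c\cdot\alpha_i|\leq m_i$.

Blow up every intersection point $p$, with exceptional class $e_p$. Then blow up $m_i-I_i$ further points on each $\Sigma_i$, with exceptional classes $e_{il}$. We obtain disjoint spheres of square zero in the classes
\[
F_i=\alpha_i-\sum_{p\in\Sigma_i}\epsilon_{ip}e_p-\sum_le_{il},\qquad\epsilon_{ip}=\pm1 .
\]
The exceptional sphere $e_{i1}$ meets $F_i$ once and misses the other $F_j$. By Subsection \ref{surgery}, surgery on all the $F_i$ gives a closed manifold with $b_2^+=0$. Its intersection form is diagonal by Donaldson's theorem \cite{Do}, so all its characteristic vectors have index at most $0$.

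The integer $w_i=c\cdot\alpha_i-\sum_p\epsilon_{ip}$ is congruent to $m_i-I_i$ modulo $2$, and
\[
|w_i|\leq(m_i-I_i)+2I_i .
\]
So $w_i$ is a sum of $m_i-I_i$ numbers $u_{il}\in\{\pm1,\pm3\}$, at most $I_i$ of which are $\pm3$. The characteristic vector
\[
\tilde c=c-\sum_pe_p-\sum_{i,l}u_{il}e_{il}
\]
is orthogonal to every $F_i$. Using \eqref{loss}, we conclude that $0\geq\ind(\tilde c)\geq\ind(c)-2I$.
\end{proof}

We next need a version of Proposition \ref{ranktwo} in rank $r$. We use the following consequence of Mahler's transference theorem \cite[Chapters V and VIII]{Ca}. There is a constant $\kappa=\kappa(r)$ such that every Euclidean lattice of rank $r$, whose dual has no nonzero vector shorter than $\rho$, has a basis whose lengths add up to at most $\kappa/\rho$. Put $\mu_r=400\kappa^2$.

\begin{proposition}\label{rankr}
Let $H$ be an even unimodular lattice of signature $(r,r)$. Let $\Lambda\subset H$ be positive definite of rank $r$, with minimum $\mu\geq\mu_r$. If $\delta(\Lambda)\leq\mu/50$, then every basis of $\Lambda$ is standard.
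\end{proposition}

\begin{proof}
We keep the notation of Section \ref{SecApp}. Put $R=\sqrt\mu/5$, so that $2\delta(\Lambda)\leq R^2$ and $4\kappa\leq R$. Since $R^2<3\mu/64$, Lemma \ref{scale} shows that $\Lambda$ is primitive.

The dual of $M$ is the integral lattice $\Lambda^\perp$. So $M$ has a basis $y_1,\dots,y_r$ with $\sum|y_i|\leq\kappa$.

For each $y\in M$ with $|y|\leq R$, choose a reduced vector $s(y)\in H$ projecting to $y$. By \eqref{delta},
\begin{equation}\label{short}
|s(y)_+|^2\leq|y|^2+2\delta(\Lambda)\leq2R^2 .
\end{equation}
If $y$, $y'$ and $y+y'$ all have length at most $R$, then $s(y)+s(y')-s(y+y')$ is a vector of $\Lambda$ of length at most $3\sqrt2R<\sqrt\mu$. Hence
\begin{equation}\label{additive}
s(y+y')=s(y)+s(y').
\end{equation}

Let $L\colon V_-\to V_+$ be the linear map with $Ly_i=s(y_i)_+$. We claim that $\|L\|\leq2\sqrt2$.

Let $y\in M$ have length at most $R-\kappa$. Follow the segment from $0$ to $y$, rounding down the coordinates in the basis $y_i$. This joins $0$ to $y$ by steps $\pm y_i$ through lattice points within distance $\kappa$ of the segment. All these points have length at most $R$. By \eqref{additive} we get $Ly=s(y)_+$, and so $|Ly|\leq\sqrt2R$ by \eqref{short}.

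Any $z\in V_-$ with $|z|\leq R/2$ is a convex combination of the vertices of a lattice parallelepiped containing it. These vertices have length at most $R/2+\kappa\leq R-\kappa$. So $|Lz|\leq\sqrt2R$, which proves the claim.

The subgroup $\Pi=\{Ly+y:y\in M\}$ of $H$ projects isomorphically onto $M$, so $H=\Lambda\oplus\Pi$ as a group. Since $H$ is unimodular, for each $x$ in the dual lattice $\Lambda^*\subset V_+$ there is a unique vector $w(x)\in H$ which is orthogonal to $\Pi$ and pairs with $\Lambda$ as $x$ does. These two conditions give $w(x)=x+L^*x$, where $L^*$ is the Euclidean adjoint of $L$.

Choose a basis $x_1,\dots,x_r$ of $\Lambda^*$ with $|x_i|\leq\kappa/\sqrt\mu$. For all $i$ and $j$,
\[
|w(x_i)\cdot w(x_j)|\leq(1+\|L\|^2)\,|x_i||x_j|\leq\frac{9\kappa^2}{\mu}<1 .
\]
These products are integers, so they vanish, and $w(\Lambda^*)$ is isotropic. Given a basis of $\Lambda$, the images under $w$ of its dual basis are the required classes $f_i$.
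\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
The assertion about standard classes is Lemma \ref{realize}. For the other assertion, we may assume that $\Lambda$ is positive definite.

Suppose that the classes are represented by spheres with $I\leq\mu/100$ intersection points. Then $\alpha_i^2\geq\mu\geq2I$ for all $i$. Proposition \ref{many} gives $\delta(\Lambda)\leq2I\leq\mu/50$. By Proposition \ref{rankr}, the classes are standard.
\end{proof}

\end{document}
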